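\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tA}{\mathsf A}
\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}
\newcommand{\hG}{\widehat G}
\newcommand{\lkd}{\overline\kappa}
\newcommand{\reg}{{\rm reg}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\QED}{\hspace*{\fill}Q.E.D.\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\case}[1]{\par\smallskip\noindent{\sc #1}\ \ }
\newtheorem{lem}{Lemma}

\begin{document}
\title{Equivariant classification of log canonical open log del Pezzo surfaces of arbitrary index}
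\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the log canonical open log del Pezzo surfaces with an action of a finite group for which the invariant Picard number is one. No condition is put on the Gorenstein index. We give equations for the surfaces, list the groups, and decide when two actions are isomorphic. The Gorenstein log terminal case is due to Miyanishi and Zhang.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a normal projective surface over an algebraically closed field $k$ of characteristic zero, let $D$ be a reduced divisor on $X$, and let $G$ be a finite group of automorphisms of the pair $(X,D)$. We study the triples $(X,D,G)$ subject to the following conditions.

\head{Hypothesis (H$^*$)} {\em The pair $(X,D)$ is log canonical, $D\ne0$, $\lkd(X_\reg\setminus D)=-\infty$, and $\rho(X/G)=1$.}

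\medskip
Miyanishi and Zhang \cite{MZ} treated the case where $X$ is rational with only rational double points and $(X,D)$ is log terminal. They found six cases with $K_X^2\ge8$ and $43$ further configurations. In their setting $\lkd(X_\reg\setminus D)=\lkd(X\setminus D)$, so their Hypothesis (H) implies (H$^*$). We shall classify all triples satisfying (H$^*$).

A {\em model} is a surface $V=\{F(x,y,z)=0\}\subset\BA^3$ from Table 1, together with positive integral weights $(a,b,c)$ for $(x,y,z)$ such that $\gcd(a,b,c)=1$. Here $p$ is a polynomial and $q,u_i,u_4'$ are constants. By type $\tA$ we mean one of the first two rows. In type $\tA$ we put $n=\deg p$, and we require that the roots of $p$ have sum zero and that $\gcd(a,c)=\gcd(b,c)=1$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
type & $F$ & weights\\ \hline
$\tA_{n-1}$, $n\ge2$ & $xy-p(z)$, \ $p$ monic & $a+b=nc$\\
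$\tA_\infty$ & $xy-p(z)$, \ $p\ne0$ & $a+b>nc$\\
$\tD_4$ & $x^2+y^3+z^3+u_2yz+u_4y+u_4'z+u_6$ & $(3,2,2)$\\
$\tD_n$, $n\ge5$ & $x^2+y^2z+2qy+p(z)$, \ $p$ monic of degree $n-1$ & $(n-1,n-2,2)$\\
$\tD_\infty$ & $x^2+y^2z+2qy+p(z)$, \ $(p,q)\ne(0,0)$ & $2a=2b+c>c\deg p$\\
$\tE_6$ & $x^2+y^3+z^4+y(u_2z^2+u_5z+u_8)$ & $(6,4,3)$\\
 & \qquad ${}+u_6z^2+u_9z+u_{12}$ &\\
$\tE_7$ & $x^2+y^3+yz^3+u_2y^2z+u_6y^2+u_8yz$ & $(9,6,4)$\\
 & \qquad ${}+u_{10}z^2+u_{12}y+u_{14}z+u_{18}$ &\\
$\tE_8$ & $x^2+y^3+z^5+y(u_2z^3+u_8z^2+u_{14}z+u_{20})$ & $(15,10,6)$\\
 & \qquad ${}+u_{12}z^3+u_{18}z^2+u_{24}z+u_{30}$ &
\end{tabular}\\[2mm]
Table 1
\end{center}

Let $W$ be the closure of $V$ in $\BP(a,b,c,1)$ and let $B=W\setminus V$. Let $f$ be the part of $F$ of highest weight. We also admit the models of type $\tA_0$: these are $V=\BA^2\subset W=\BP(a,b,1)$ with $\gcd(a,b)=1$, and conditions involving $f$ or $F$ are void for them. A model is a {\em cone} if it has type $\tA_0$ or if $F=f$.

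Let $N$ be the group of monomial matrices which preserve the weights and the line $kf$. There are two exceptions: for the types $\tA_0$ and $\tA_1$ with all weights equal to $1$, we allow arbitrary invertible matrices preserving $kf$. Let $L\subset N$ be the stabilizer of the line $kF$. We denote by $\epsilon_r$ a primitive $r$-th root of unity, and by $\frac1r(i,j,l)$ the group generated by $\diag(\epsilon_r^i,\epsilon_r^j,\epsilon_r^l)$.

A {\em datum} consists of a model and finite groups $C\subset\hG\subset L$ such that $C$ is central in $\hG$ and appears in Table 2. The order of $C$ is $r\ge1$. The {\em triple of the datum} is $(W/C,\ B/C,\ \hG/C)$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
type & $C$ & conditions\\ \hline
$\tA_0$ & $\frac1r(i,j)$ & $\gcd(r,ij(i+j))=1$\\
$\tA$ & $\frac1r(i,j,1)$ & $\gcd(r,ij)=1$, \ $\gcd(r,a-ic)=\gcd(r,b-jc)$\\
$\tA$ with $a=b$ & $\langle(y,\epsilon_r^nx,\epsilon_rz)\rangle$ & $4\mid r$, \ $\gcd(r,n)=2$\\
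$\tD_4$ & $\frac1r(3,2,2)$ & $r$ odd\\
$\tD_4$ & $\frac1r(3,2+\frac r3,2-\frac r3)$ & $r$ odd, \ $9\mid r$\\
$\tD_n$, $5\le n\le\infty$ & $\frac1r(j+1,j,2)$ & $\gcd(r,2j)=1$\\
$\tE_6,\tE_7,\tE_8$ & $\frac1r(a,b,c)$ & $\gcd(r,abc)=1$
\end{tabular}\\[2mm]
Table 2
\end{center}

\head{Theorem A} {\em
\begin{enumerate}
\item[{\rm(1)}] Every triple satisfying {\rm(H$^*$)} is isomorphic to the triple of a datum.
\item[{\rm(2)}] The triple of any datum satisfies all conditions in {\rm(H$^*$)}, except possibly $\rho(X/G)=1$.
\item[{\rm(3)}] Two data have isomorphic triples if and only if their types and weights agree, possibly after interchanging $x$ and $y$ in the types $\tA_0$ and $\tA$, and an element of $N$ carries $(kF,C,\hG)$ to $(kF',C',\hG')$.
\end{enumerate}}

The next theorem completes the classification. In the types $\tD$ and $\tE$ we put $\iota=\diag(-1,1,1)$, a central element of $L$. In type $\tD_4$ we put $s(x,y,z)=(x,z,y)$ and $\theta=\diag(1,\epsilon_3,\epsilon_3^{-1})$. If $g\in N$ and $g^*f=\lambda f$, we put $\chi(g)=\det(g)/\lambda$; in type $\tA_0$ we put $\chi=\det$.

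\head{Theorem B} {\em Let $(X,D,G)$ be the triple of a datum. If the model is a cone, then $\rho(X)=1$. If it is not a cone, then $\rho(X/G)=1$ holds exactly under the following conditions.
\begin{enumerate}
\item[{\rm(1)}] Type $\tA_1$ with weights $(1,1,1)$: the character $\chi$ is nontrivial on $\hG$.
\item[{\rm(2)}] Other models of type $\tA$, with $\hG$ diagonal: either the type is $\tA_{n-1}$ and $\hG$ is transitive on the distinct roots of $p$, or the type is $\tA_\infty$ and $p$ is constant.
\item[{\rm(3)}] Other models of type $\tA$, with $\hG$ not diagonal: either $p$ is a monomial, or some non-diagonal element of $\hG$ fixes $z$.
\item[{\rm(4)}] Type $\tD_n$ with $5\le n\le\infty$: both of the following hold. If $q^2-zp(z)$ is not a monomial, then $-1\in\chi(\hG)$. If $q=0$ and $p(0)\ne0$, then some element of $\hG$ sends $x$ to $-x$.
\item[{\rm(5)}] Types $\tD_4,\tE_6,\tE_7,\tE_8$: either $\iota\in\hG$, or, after a substitution from $N$, the group $\hG$ contains a group of Table $3$ and $F$ satisfies the condition written next to it.
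\end{enumerate}}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
type & subgroup of $\hG$ & condition\\ \hline
$\tD_4,\tE_6,\tE_8$ & $\langle\diag(1,\epsilon_3,1)\rangle$ & none\\
$\tD_4$ & $\langle s,\theta\rangle$ & none\\
$\tE_6$ & $\langle\diag(1,1,\epsilon_4)\rangle$ & none\\
$\tE_8$ & $\langle\diag(1,1,\epsilon_5)\rangle$ & none\\
$\tD_4$ & $\langle s\rangle$ & $u_2^3+9u_2u_4+27u_6=0$\\
$\tE_6$ & $\langle\diag(1,1,-1)\rangle$ & $y^3+u_8y+u_{12}-\frac14(u_2y+u_6)^2$ is a cube in $k[y]$\\
$\tE_7$ & $\langle\diag(1,1,\epsilon_3)\rangle$ & $u_{18}=0$
\end{tabular}\\[2mm]
Table 3
\end{center}

\head{Remark} (1) For $G=1$, the structure of these surfaces is known from Miyanishi--Tsunoda \cite{MT} and Keel--McKernan \cite[\S23]{KeM}; see \cite{La}, \cite{PP} for refinements and for positive characteristic. Pairs with $2(K_X+D)$ Cartier are classified, without a group, in \cite{Na}, \cite{AT}. The equivariant theory of open surfaces is developed in \cite{MM}.

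\smallskip\noindent
(2) R\u asdeaconu and \c Suvaina \cite{RS}, extending a construction of K.~Saito, used weighted hypersurfaces and their cyclic quotients to compactify $\Q$-Gorenstein deformations of singularities of class T. Their pairs are among our $(W/C,B/C)$. The degeneration of an affine variety to the cone over its boundary, on which our proof rests, goes back to Pinkham \cite{Pi}; degenerations of this kind are used for Ricci-flat manifolds in \cite{Kr}, \cite{CH}. The quotients $\{f=0\}/C$ are the semi-log terminal singularities listed in \cite{Br} and \cite[\S4]{KSB}.

\smallskip\noindent
(3) Take $C=1$. The models $\tA_\infty$ with $n=3$ and weights $(2,2,1)$, $\tD_4$, $\tA_2$ with weights $(3,3,2)$, and $\tA_3$ with weights $(2,2,1)$ give Figures 4--6, 7--13, 26--28 and 32--36 of \cite{MZ}, respectively. Our proofs do not use that classification.

\smallskip\noindent
(4) Under (H$^*$), neither the index of $X$, nor $\rho(X)$, nor the number of moduli is bounded, even if $|G|=2$. For example, take $xy=p(z)$ with $2a$ distinct roots, weights $(a,a,1)$, and the involution exchanging $x$ and $y$. Then $\rho(X)=2a$, and $X$ has two points of type $\frac1a(1,1)$.

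\medskip
We also determine the abstract groups; compare \cite[Theorem C]{MZ}.

\head{Theorem C} {\em A finite group occurs in a triple satisfying {\rm(H$^*$)} if and only if it embeds in $\GL_2(k)$ or in $k^*\times\PGL_2(k)$. In such a triple, $G$ has an abelian subgroup of index at most two generated by two elements, unless $(X,D)$ is one of the following:
\[
(\BP(1,1,m),\ \{z=0\})\ \ (m\ge1),\qquad(\BP^1\times\BP^1,\ \mbox{the diagonal}),\qquad(\BP^2,\ \mbox{a smooth conic}).
\]
Here $z$ is the coordinate of weight $m$, and $\PGL_2(k)={\rm Aut}\,\BP^1$.}

\medskip
Since no restriction on the index remains, the classification applies to the end products of the equivariant minimal model program. This gives an equivariant form of the Miyanishi--Tsunoda structure theorem for affine surfaces.

\head{Theorem D} {\em Let a finite group $G$ act faithfully on a normal affine surface $S$ with $\lkd(S_\reg)=-\infty$. Then $S$ has a $G$-equivariant $\BA^1$-fibration, or it has a $G$-stable open subset equivariantly isomorphic to $V/C$, for a datum with $G=\hG/C$ whose triple satisfies {\rm(H$^*$)}.}

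\section{Geometric structure of the pair $(X,D)$}

Call a log canonical pair $(X,D)$, with $D$ reduced, {\em proportional} if $D$ is an ample $\Q$-Cartier divisor and $K_X+D\equiv-\lambda D$ for some rational $\lambda>0$. In this section we classify proportional pairs with an arbitrary finite group action.

\begin{lem}
{\rm(1)} Hypothesis {\rm(H$^*$)} holds if and only if $(X,D)$ is proportional and $\rho(X/G)=1$.

{\rm(2)} If $(X,D)$ is proportional, then $\lkd(X_\reg\setminus D)=-\infty$ and $X$ is a klt del Pezzo surface. In particular, $X$ is rational and $\Q$-factorial, and numerically trivial divisors are torsion in $\Cl(X)$.
\end{lem}

\Proof
Let $(X,D)$ be log canonical. On a log resolution $\widetilde X$, let $\Delta$ be the reduced sum of the proper transform of $D$ and all exceptional curves. Then $K_{\widetilde X}+\Delta$ is the pull-back of $K_X+D$ plus an effective exceptional divisor. Hence $\lkd(X_\reg\setminus D)=\kappa(K_X+D)$.

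Assume (H$^*$). Along $D$ the surface $X$ has quotient singularities \cite[\S4.1]{KM}, so $D$ is $\Q$-Cartier. Since $\rho(X/G)=1$, the divisor $D$ is ample and $K_X+D\equiv-\lambda D$ for some $\lambda\in\Q$. If $\lambda\le0$, then $K_X+D$ is nef, hence semiample by abundance for log canonical surfaces \cite[Ch.~11]{Ko1}. This contradicts $\kappa(K_X+D)=-\infty$. The converse is clear.

If $(X,D)$ is proportional, then $-(K_X+D)$ is ample, so the non-klt locus of $(X,D)$ is connected \cite[17.4]{Ko1}. It is the union of $D$ and a finite set, and therefore equals $D$. Thus $X$ is klt, and $-K_X\equiv(1+\lambda)D$ is ample.
\QED

\begin{lem}
A proportional pair $(X,D)$ has a cyclic cover $\pi:W\to X$, with $W$ normal and with Galois group $C$, having the following properties. Here $B=\pi^{-1}(D)_{\rm red}$.
\begin{enumerate}
\item[{\rm(i)}] There is a rational $2$-form $\omega$ on $W$ with $\dv\omega=-(e+1)B$ for an integer $e>0$, and $C$ acts faithfully on the line $k\omega$.
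\item[{\rm(ii)}] No element of $C$ other than $1$ fixes a curve of $W\setminus B$ pointwise.
\item[{\rm(iii)}] All components of $B$ have the same ramification index.
\end{enumerate}
The cover is determined by these properties, and $(W,B)$ is proportional. Isomorphisms of pairs lift to the covers. The lifts of the elements of a finite group $G\subset{\rm Aut}(X,D)$ form a central extension $\hG$ of $G$ by $C$.
\end{lem}

\Proof
As $D$ is ample, a rational function whose divisor is a multiple of $D$ is constant. By Lemma 1 there is a least $r>0$ such that some rational $r$-canonical form $\eta$ has divisor $-(r+m)D$ with $m\in\Z$. Then $m>0$, and $\eta$ is unique up to a constant.

Write $\eta=\varphi\,\omega_0^r$, where $\omega_0$ is a rational $2$-form. By the minimality of $r$, the function $\varphi$ is not an $l$-th power for any divisor $l>1$ of $r$. Let $W$ be the normalization of $X$ in the cyclic extension $k(X)(\varphi^{1/r})$ of degree $r$, and put $\omega=\varphi^{1/r}\omega_0$. Since $\dv\varphi\equiv-mD \pmod r$, properties (ii) and (iii) hold, the ramification index being $d=r/\gcd(r,m)$. Hence $K_W+B=\pi^*(K_X+D)$ and $\pi^*D=dB$. So (i) holds with $e=md/r$, and $(W,B)$ is log canonical \cite[5.20]{KM} and proportional.

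Conversely, take a cover of degree $r'$ with (i)--(iii). Then $\omega^{r'}$ descends to a form whose divisor is a multiple of $D$, so $r\le r'$. Also $\pi^*\eta/\omega^r$ is constant, so $\omega^r$ is invariant and $r'\mid r$. The cover is therefore the one constructed above. This uniqueness shows that isomorphisms lift. Finally, $\hG$ acts on $k\omega$ by a character which is injective on the normal subgroup $C$. Hence $C$ is central.
\QED

We call $W$ the {\em canonical cover} of $(X,D)$. Put $V=W\setminus B$ and
\[
R=\bigoplus_{m\ge0}H^0(W,mB)\,t^m\subset k[V][t],\qquad Y=\Spec R,\qquad Z=\{t=0\}\subset Y.
\]
The ring $R$ is normal and finitely generated, $W=\Proj R$, and $R/(t-1)=k[V]$. The group $\hG$ acts faithfully on $R$ and fixes $t$. Let $o\in Y$ be the vertex. Over $W_\reg$ the map $Y\setminus\{o\}\to W$ is a $\Gm$-torsor, and the rest of $Y$ has codimension at least two. In particular, $Z$ is reduced, and $\Gm$ acts freely at a general point of each of its components.

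\begin{lem}
The germ $(Z,o)$ is smooth, a rational double point, a normal crossing point $xy=0$, or a pinch point $x^2+y^2z=0$.
\end{lem}

\Proof
For $m\ge0$ the divisor $mB-K_W$ is ample, and for $m<0$ the divisor $-mB$ is ample. As $W$ is klt, Kawamata--Viehweg vanishing and Serre duality give $H^1(W,mB)=0$ for all $m$. Hence $R$ is Cohen--Macaulay, with canonical module $\bigoplus_m H^0(W,K_W+mB)$; see \cite[\S2]{Wa}. By Lemma 2(i) this module is free. So $Y$ and $Z$ are Gorenstein.

Take $m$ large and divisible. Let $g\in R_m$ define a general member $A\in|mB|$. The pair $(W,B+\frac emA)$ is log canonical, and its log canonical divisor is $\Q$-linearly trivial. The affine cone over such a pair, with respect to the ample line bundle $\mathcal O(mB)$, is log canonical \cite[Lemma 3.1]{Ko2}. The finite map from $Y$ to this cone is \'etale in codimension one. Therefore
\[
\textstyle(Y,\ Z+\frac em\dv g)\quad\mbox{is log canonical.}
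\]

It follows that $Z$ has only double normal crossings in codimension one \cite[2.31]{Ko2}. The finitely many remaining points are $\Gm$-fixed, so $Z\setminus\{o\}$ has only double normal crossings. Let $Z^\nu$ be the normalization of $Z$ and $\Theta$ the conductor. By adjunction, $(Z^\nu,\Theta+\frac em\dv g)$ is log canonical. Since $g(o)=0$, every divisor lying over $o$ has discrepancy greater than $-1$ with respect to $(Z^\nu,\Theta)$. These discrepancies are integers, because $Z$ is Gorenstein. Thus $(Z,o)$ is semi-canonical. By \cite[Theorem 4.21]{KSB}, the Gorenstein semi-canonical surface singularities are exactly those in the statement.
\QED

To find equations we use an equivariant form of the usual reduction modulo the Jacobian ideal (cf.\ \cite{Ar}).

\begin{lem}
Let $P$ be a polynomial ring in which every variable has a positive weight and a non-negative order. Let a reductive group $K$ act linearly on the variables, preserving both gradings. Let $\Phi$ be a weighted homogeneous semi-invariant, $\Phi_0$ its part of lowest order, and $J$ the ideal generated by the partial derivatives of $\Phi_0$. Let $M'$ be a $K$-stable bigraded complement of $J$ in $P$.

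Then a weight-preserving automorphism of $P$ commuting with $K$ transforms $\Phi$ into $\Phi_0$ plus terms of higher order lying in $M'$. If $t$ is a $K$-invariant variable with $\partial\Phi_0/\partial t=0$, the automorphism can be chosen to fix $t$.
\end{lem}

\Proof
The map $\xi\mapsto\xi\Phi_0$ sends the derivations of $P$ (or those killing $t$) onto $J$. It respects both gradings up to a shift, and the action of $K$ up to the character of $\Phi$. Consider the lowest order in which $\Phi-\Phi_0$ has a nonzero component in $J$. By complete reducibility this component equals $\xi\Phi_0$, where $\xi$ is $K$-invariant, preserves weights and raises the order. Each weight space has finite dimension, so $\xi$ is locally nilpotent. The automorphism $\exp(-\xi)$ removes the component, and otherwise changes only terms of higher order. The process stops because the order is bounded in the weight space of $\Phi$.
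\QED

\begin{lem}
Let $f\in k[x,y,z]$ be homogeneous for positive weights without common factor, and let it define one of the singular germs of Lemma $3$. Let $K$ be a reductive group of graded automorphisms of $k[x,y,z]$ preserving $kf$. Then there are homogeneous coordinates in which $f$ is one of the leading forms in Table $1$ and $K\subset N$. The type and the weights depend only on the graded ring $k[x,y,z]/(f)$, up to interchanging $x$ and $y$ in type $\tA$.
\end{lem}

\Proof
We may assume that $K$ contains the group $\Gm$ defining the grading. Let $\mathfrak m=(x,y,z)$. Choosing a $K$-stable complement of $\mathfrak m^2$ in $\mathfrak m$, we make the action linear. The quadratic part $f_2$ is nonzero. Apply Lemma 4 with the ordinary degree as order. We get $f=f_2+g$, where $f_2$ is nondegenerate in some of the variables, $g$ has order at least $3$ in the others, and both sets of variables span $K$-stable spaces.

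If $f_2$ has rank $3$, then $f=xy-z^2$ in homogeneous coordinates. The weights are all equal or pairwise distinct, and in the latter case $K$ is diagonal.

If $f_2$ has rank $2$, then $f_2=xy$ and $K$ permutes the two factors. By homogeneity, $f=xy-z^n$ or $f=xy$.

If $f_2=x^2$, the cubic part $g_3$ of $g(y,z)$ is nonzero for all the germs in question. Suppose $g_3$ has three distinct factors. They are homogeneous, so $b=c$ and we may take $g=g_3=y^3+z^3$. The Hessian $yz$ is a semi-invariant, so $K$ is monomial.

Otherwise we choose semi-invariant coordinates with $g_3=y^2z$ or $g_3=y^3$, and apply Lemma 4 to $g$. In the first case we get $g=y^2z+z^{n-1}$ with $n\ge5$, or $g=y^2z$. In the second case we get $g=y^3+\alpha yz^i+\beta z^j$ with $i\ge3$ and $j\ge4$. This gives a germ of Lemma 3 only if $\alpha\ne0$ and $i=3$, or $\beta\ne0$ and $j\le5$. Homogeneity then kills the remaining term, and we obtain $\tE_6$, $\tE_7$ or $\tE_8$.

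The type is that of the germ. The set of weights, with multiplicities, is read off from $\mathfrak m/\mathfrak m^2$, and their roles from $f_2$ and $g_3$.
\QED

For each leading form $f$, the Jacobian ideal $J$ has the following $N$-stable graded complement $M$ in $k[x,y,z]$:
\[
\tA_{n-1}:\ \langle1,z,\dots,z^{n-2}\rangle,\quad\ \tA_\infty:\ k[z],\quad\ \tD_n\ (n\ge5):\ \langle y,1,z,\dots,z^{n-2}\rangle,\quad\ \tD_\infty:\ ky\oplus k[z].
\]
For $\tD_4,\tE_6,\tE_7,\tE_8$ it is spanned by the monomials which carry the coefficients $u_i,u_4'$ in Table 1. We write $h$ for the weight of $f$.

\begin{lem}
The canonical cover $(W,B)$ is given by a model, in such a way that $\hG\subset L$.
\end{lem}

\Proof
If $Z$ is smooth, $R/tR$ is a polynomial ring. Lift a $\hG$-stable graded space of generators equivariantly to $R$. This gives $R=k[x,y,t]$ with a linear action, which is type $\tA_0$.

Otherwise Lemma 3 gives an equivariant presentation $R/tR=k[x,y,z]/(f)$. The conditions on the greatest common divisors of the weights hold because $\Gm$ acts generically freely on each component of $Z$. By Lemma 5 we may assume that $f$ is a leading form of Table 1 and that $\hG$ acts through $N$. Lift $x,y,z$ equivariantly to homogeneous elements of $R$. Then $R=k[x,y,z,t]/(\Phi)$, where $\Phi$ is a homogeneous semi-invariant with $\Phi|_{t=0}=f$.

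Apply Lemma 4 with the exponent of $t$ as order. We get $\Phi\in f+tM[t]$. Put $F=\Phi|_{t=1}$. In the types $\tA_\infty$ and $\tD_\infty$ we have $F\ne f$, since $V$ is normal. In type $\tA_\infty$ the mean of the roots of $p$ is fixed by $\hG$, so an equivariant translation moves it to $0$. Now $F$ is as in Table 1.
\QED

\begin{lem}
For every model, $(W,B)$ is a proportional pair and $R=k[x,y,z,t]/(\Phi)$, where $\Phi$ is the homogenization of $F$. There is a $2$-form $\omega$ with $\dv\omega=-(e+1)B$ and $e>0$, on which $L$ acts by $\chi$. The surface $V$ has only rational double points. The pair $(W,B)$ is plt if and only if the type is neither $\tA_\infty$ nor $\tD_\infty$.
\end{lem}

\Proof
In type $\tA_0$ we have $R=k[x,y,t]$ and $\omega=dx\wedge dy$, and all is clear. In the other types let $Y=\{\Phi=0\}\subset\BA^4$ and $Z=Y\cap\{t=0\}$.

The surface $V$ is normal. In type $\tA$ this follows from $p\ne0$. In the other types $F-x^2$ is square-free: for $\tD_\infty$ because $q^2-zp\ne0$, and otherwise because its leading form is square-free. Since $Y\setminus Z\cong V\times\Gm$ and $Z$ is a reduced Cartier divisor, the hypersurface $Y$ is normal. By the conditions on the weights, $\Gm$ acts freely in codimension one. Hence $t$ cuts out the reduced divisor $B$, and $k[Y]=R$.

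Let $\omega$ be the residue of $dx\wedge dy\wedge dz/F$, and put $e=a+b+c-h$. This number equals $c$, $c/2$ and $1$ in the types $\tA$, $\tD$ and $\tE$, respectively. The form $t^e\omega\wedge dt$ generates the canonical sheaf of $Y$, so $\dv\omega=-(e+1)B$.

The pair $(Z^\nu,\Theta)$ is log canonical. By inversion of adjunction \cite{Ka}, $(Y,Z)$ is log canonical near $Z$, and hence everywhere by the $\Gm$-action. Likewise $(Y,Z)$ is plt if $Z$ has a rational double point \cite[5.50]{KM}. In the types $\tA_\infty,\tD_\infty$ it is not plt along the double line of $Z$. Finally, let $Y'$ be a slice of $Y$ obtained by setting one variable equal to $1$. Then $Y'\times\Gm\to Y$ is \'etale, and $Y'$ is a finite cover, \'etale in codimension one, of a chart of $W$. So these properties pass to $(W,B)$ by \cite[5.20]{KM}. By Lemma 1 the hypersurface $V$ is klt, so its singularities are rational double points.
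\QED

We record the structure of $N$ in the types $\tD$ and $\tE$, which is read off from $f$. For $\tD_n$ with $5\le n\le\infty$, every element of $N$ has the form
\begin{equation}\label{eqD}
g=\diag(\zeta\beta,\ \beta,\ \zeta^2),\qquad\zeta=\chi(g).
\end{equation}
In the remaining types let $\Gm$ act with weights $(a,b,c)$, so that $\chi$ is the identity on $\Gm$. Then
\[
\tD_4:\ N=\Gm\times\Sigma,\qquad\tE_6:\ N=\Gm\times\langle\iota\rangle,\qquad\tE_7,\tE_8:\ N=\Gm,
\]
where $\Sigma=\ker\chi=\langle\theta,\iota s\rangle\cong S_3$. For $\tD_4,\tE_7,\tE_8$ we have $\iota=-1\in\Gm$. An element $\lambda\in\Gm$ lies in $L$ if and only if $\lambda^i=1$ for each nonzero coefficient $u_i$ or $u_i'$.

\begin{lem}
Let $C\subset L$ be finite. Then $W\to W/C$ is the canonical cover of a proportional pair $(W/C,B/C)$ if and only if $C$ is conjugate in $N$ to a group of Table $2$.
\end{lem}

\Proof
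Conditions (i)--(iii) of Lemma 2 are necessary. They are also sufficient, since (ii) and (iii) give $K_W+B=\pi^*(K_{W/C}+B/C)$ and $\pi^*(B/C)=dB$. Condition (i) says that $\chi$ is injective on $C$. So let $C=\langle\sigma\rangle$ have order $r$, with $\chi(\sigma)=\epsilon_r$. Condition (iii) is void unless the type is $\tA_\infty$. In the two cases where $N$ is not monomial, $N$ is $\GL_2$ or $\Gm\times{\rm SO}_3$, and we can make $\sigma$ diagonal. For type $\tA_0$ the assertion is then immediate.

\case{Case of type $\tA$, with $\sigma$ diagonal.} Here $C=\frac1r(i,j,1)$. Nontrivial elements have fixed points only on the curve $\{z=0,\ xy=p(0)\}$. If $p(0)=0$, this curve consists of the two axes. If $p(0)\ne0$, then $i+j\equiv0\pmod r$. In either case (ii) means $\gcd(r,ij)=1$. In type $\tA_\infty$ the two components of $B$ have the coordinates $x^c/z^a$ and $y^c/z^b$. Their ramification indices are therefore $\gcd(r,a-ic)$ and $\gcd(r,b-jc)$. In type $\tA_{n-1}$ these two numbers agree automatically, because $a+b=nc$ and $i+j\equiv n\pmod r$.

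\case{Case of type $\tA$, with $\sigma$ not diagonal.} After rescaling, $\sigma=(y,\gamma^nx,\gamma z)$, where $\chi(\sigma)=-\gamma$ and $r$ is even. If $r/2$ is odd, then $\sigma^{r/2}$ is a non-diagonal involution fixing $z$, and it fixes a curve of $V$. So (ii) forces $4\mid r$, and then $\gamma$ has order $r$. The previous case, applied to $\sigma^2=\diag(\gamma^n,\gamma^n,\gamma^2)$, shows that (ii) holds for $\langle\sigma^2\rangle$ exactly when $\gcd(r,n)=2$. It then holds for $C$, since odd powers of $\sigma$ have nontrivial squares. Condition (iii) holds because $C$ is transitive on the components of $B$.

\case{Case of the types $\tD$ and $\tE$.} An involution in $C$ fixes $f$ and has determinant $-1$. It is not $-{\rm id}$, so it is a reflection, and its mirror meets $V$ in a curve. Hence $r$ must be odd.

For $\tD_n$ with $5\le n\le\infty$, formula (\ref{eqD}) gives $C=\frac1r(j+1,j,2)$. Nontrivial elements have fixed points only on the $x$-axis, which is not in $V$, and on the $y$-axis. A nontrivial element fixing the $y$-axis multiplies $F$ by a constant other than $1$, and then this axis lies in $V$. Thus (ii) means $\gcd(r,j)=1$.

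For $\tD_4$, up to conjugacy, either $\sigma=\epsilon_r\in\Gm$, or $\sigma=\epsilon_r\theta$ and $3\mid r$. Nontrivial elements of odd order in $\Gm$ fix only points of the $x$-axis. This settles the first case. In the second case $\sigma^{r/3}$ is a reflection if $9\nmid r$, while all elements of prime order lie in $\Gm$ if $9\mid r$.

For type $\tE$ we have $C\subset\Gm$. A prime dividing both $r$ and $abc$ divides exactly two weights and yields a reflection. If there is no such prime, $C$ acts freely outside the origin.
\QED

\begin{lem}
Two data with isomorphic triples are related as in Theorem {\rm A(3)}.
\end{lem}

\Proof
By Lemmas 2, 7 and 8 there is a graded isomorphism $R\to R'$ which fixes $t$ and carries $(C,\hG)$ to $(C',\hG')$. In type $\tA_0$, the induced map on the cotangent spaces of $Z$ and $Z'$ at the vertices is the required matrix. In the other types we may assume, by Lemma 5, that the weights agree and $f=f'$. By complete reducibility the isomorphism lifts to a graded automorphism $\phi$ of $k[x,y,z,t]$ which fixes $t$ and carries $(k\Phi,C,\hG)$ to $(k\Phi',C',\hG')$.

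Let $\mathcal H_0$ be the algebraic group of graded automorphisms of $k[x,y,z]$ preserving $kf$. The reductive group $N$ lies in a Levi subgroup of $\mathcal H_0$. By Lemma 5 that Levi subgroup embeds in $N$, so it equals $N$. Let $\mathcal H$ be the group of graded automorphisms of $k[x,y,z,t]$ which fix $t$ and reduce modulo $t$ to an element of $\mathcal H_0$. The kernel of this reduction is unipotent. Hence $\mathcal H=N\ltimes\mathcal U$, where $\mathcal U$ is the inverse image of the unipotent radical of $\mathcal H_0$.

Write $\phi=\nu u$ with $\nu\in N$ and $u\in\mathcal U$. Projecting to $N$, we see that $\nu$ carries $(C,\hG)$ to $(C',\hG')$. After transforming $\Phi'$ by $\nu^{-1}$ and rescaling, we have
\[
u\Phi=\Phi',\qquad\Phi,\Phi'\in f+tM[t].
\]
It remains to prove that $\Phi=\Phi'$.

Call a derivation of $k[x,y,z]$ {\em trivial} if it is a polynomial combination of the derivations $f_v\partial_w-f_w\partial_v$, with $v,w\in\{x,y,z\}$. If $f$ has an isolated singularity, its partial derivatives form a regular sequence, so every derivation killing $f$ is trivial. In the other two types, the derivations of weight $\le0$ killing $f$ are spanned by the trivial ones together with
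\[
\partial_z,\ z\partial_z\quad(f=xy),\qquad\qquad y\partial_y-2z\partial_z\quad(f=x^2+y^2z).
\]
Restricting to the singular line $x=y=0$, we see that a locally nilpotent derivation of weight $0$ killing $f$ is trivial in these types too.

Suppose $u\ne1$. Write $u=\exp\xi$ with $\xi\equiv t^m\xi_m\pmod{t^{m+1}}$, where $\xi_m\ne0$ is a derivation of $k[x,y,z]$ of weight $-m$. If $m=0$, then $\xi_0$ is locally nilpotent and preserves $kf$, so it kills $f$. If $m>0$, then $\xi_mf$ is the coefficient of $t^m$ in $\Phi'-\Phi$, so $\xi_mf\in J\cap M=0$. Thus $\xi_m$ is trivial, apart from a possible term $\beta\partial_z$ in type $\tA_\infty$. We remove that term by replacing $(u,\Phi)$ with $(u\psi^{-1},\psi\Phi)$, where $\psi$ is the translation $z\mapsto z+\beta t^c$.

Now replace $f$ by $\Phi$ in a homogeneous expression of $t^m\xi_m$ as a trivial derivation. We obtain $\xi'\in{\rm Lie}\,\mathcal U$ with $\xi'\Phi=0$ and $\xi'\equiv\xi\pmod{t^{m+1}}$. Replacing $u$ with $u\exp(-\xi')$ keeps the equation $u\Phi=\Phi'$ and increases $m$. Since $m\le\max(a,b,c)$, we reach $u=1$. So the original $\Phi$ and $\Phi'$ agree, up to a translation of $z$ in type $\tA_\infty$. In that type the roots of both $p$ and $p'$ have sum zero, and again $\Phi=\Phi'$.
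\QED

\section{Determination of the groups with $\rho(X/G)=1$}

Fix a datum and put $Q=(\Cl(W)\otimes\Q)/\Q B$. Since $X/G=W/\hG$, Lemma 1 gives
\[
\rho(X/G)=1+\dim Q^{\hG}.
\]
Unless the type is $\tA_\infty$, the curve $B$ is irreducible, and $Q^H=\Cl(V/H)\otimes\Q$ for every finite $H\subset L$. For a cone, $V$ is a finite quotient of $\BA^2$, so $Q=0$. {\em In Lemmas $10$--$14$ the model is assumed not to be a cone.}

\begin{lem}
Assertions {\rm(1)--(3)} of Theorem {\rm B} hold.
\end{lem}

\Proof
In (1), $W$ is a smooth quadric and $L={\rm O}_3$. An element exchanges the two rulings exactly when its determinant, which is $\chi$, equals $-1$.

In the other cases let $z_i$ be the distinct roots of $p$, with multiplicities $m_i$. Let $\ell_i$ and $\ell_i'$ be the closures of the lines $\{x=0,\ z=z_i\}$ and $\{y=0,\ z=z_i\}$. The open set $V\cap\{x\ne0\}\cong\Gm\times\BA^1$ has trivial class group, and its units are the constant multiples of powers of $x$. So $\Cl(W)$ is generated by the $\ell_i$ and the components of $B$, with the single relation given by
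\[
\dv x=\sum m_i\ell_i-aB+(a+b-nc)B_1.
\]
Here $B_1=\{x=t=0\}$ in type $\tA_\infty$, and the last term is absent in type $\tA_{n-1}$. Put $\Pi=\bigoplus\Q\ell_i$. Then $Q=\Pi$ in type $\tA_\infty$, and $Q=\Pi/\Q\sum m_i\ell_i$ in type $\tA_{n-1}$.

From $\dv(z-z_i)=\ell_i+\ell_i'-cB$ we get $\ell_i'=-\ell_i$ in $Q$. So the action on $Q$ comes from the action on $\Pi$ in which an element permutes the $\ell_i$ as it permutes the roots, with an additional sign $-1$ if it is not diagonal.

If $\hG$ is diagonal, $\dim\Pi^{\hG}$ is the number of orbits of roots, and $\sum m_i\ell_i$ is invariant. This gives (2). Otherwise $\Q\sum m_i\ell_i$ has no nonzero invariants, so $Q^{\hG}\cong\Pi^{\hG}$. This space vanishes exactly when each root is fixed by some non-diagonal element. An element which fixes a nonzero root fixes $z$. This gives (3).
\QED

\begin{lem}
Assertion {\rm(4)} of Theorem {\rm B} holds.
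\end{lem}

\Proof
Consider $z:V\to\BA^1$. Its generic fibre is a smooth conic with one closed point of degree two removed. It has finite class group, and its units lie in $k(z)$. Therefore $Q$ is generated by the components of the fibres, and the fibres themselves give all relations. Each reducible fibre has two components and contributes a line to $Q$. So $Q^{\hG}=0$ if and only if, for each reducible fibre, some element of $\hG$ exchanges its two components.

Put $\delta=q^2-zp(z)$, so that $zF=zx^2+(zy+q)^2-\delta$. The fibre over $z_0\ne0$ is reducible exactly when $\delta(z_0)=0$. The function $(zy+q)/x$ then takes the values $\pm\sqrt{-z_0}$ on its two components. An element of $L$, written as in (\ref{eqD}), multiplies this function by $\zeta$ and $z$ by $\zeta^2$. It therefore exchanges the two components exactly when $\zeta=-1$.

The fibre over $0$ is $x^2+2qy+p(0)=0$. It is reducible exactly when $q=0$ and $p(0)\ne0$. Its components are then exchanged by the elements which send $x$ to $-x$.
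\QED

For the four remaining types we need the dimension of $Q$.

\begin{lem}
Suppose that $f$ defines a rational double point, with Milnor number $\mu$. Let $\mu(V)$ be the sum of the Milnor numbers of the singular points of $V$.
\begin{enumerate}
\item[{\rm(1)}] We have $\dim Q=\mu-\mu(V)>0$.
\item[{\rm(2)}] If $\chi$ is trivial on $\hG$, then $Q^{\hG}\ne0$.
\end{enumerate}
\end{lem}

\Proof
(1) Let $W_0$ be the projective surface defined by $f$, so that $\rho(W_0)=1$. Both $W$ and $W_0$ have $K^2=(e+1)^2h/abc$. They also have the same quotient singularities at infinity. Indeed, the slices in the proof of Lemma 7 are smooth along $t=0$, and the characters of the stabilizers on their tangent planes depend only on $f$. All other singularities are rational double points. So the minimal resolutions are rational surfaces with the same $K^2$, hence with the same Picard number. This gives $\rho(W)+\mu(V)=1+\mu$.

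For rational double points the Milnor and Tjurina numbers agree. Thus $\mu(V)$ is the dimension of $k[x,y,z]/(F,F_x,F_y,F_z)$. By induction on the weight, the $\mu$-dimensional space $M$ maps onto this algebra. Write $F=f+\sum_{i>0}F^{(i)}$, where $F^{(i)}\in M$ has weight $h-i$. Then
\begin{equation}\label{euler}
hF-axF_x-byF_y-czF_z=\sum_{i>0}iF^{(i)}
\end{equation}
is a nonzero element of the kernel. Hence $\mu(V)<\mu$.

(2) The group $\hG$ fixes $\omega$, so it acts on $V$ freely in codimension one. The pair $(W',B')=(W/\hG,B/\hG)$ is plt and proportional. The form $\omega$ descends to it, so it is its own canonical cover. By Lemmas 6 and 7 it is given by a model $V'$ whose type is neither $\tA_\infty$ nor $\tD_\infty$.

Suppose $Q^{\hG}=0$. By (1), $V'$ is then a cone, so $V'=\BA^2/\Gamma$ with $\Gamma\subset{\rm SL}_2$ finite. By purity, $V\to V'$ is \'etale outside the vertex. As $\BA^2\setminus\{0\}$ is simply connected, $V$ is also a finite quotient of $\BA^2$. So $Q=0$, which contradicts (1).
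\QED

\begin{lem}
In the types $\tD_4,\tE_6,\tE_7,\tE_8$, the involution $\iota$ acts on $Q$ as $-1$. If a group $H$ of Table $3$ lies in $L$, then $Q^H=0$ if and only if the condition next to it holds.
\end{lem}

\Proof
We have $V/\langle\iota\rangle\cong\BA^2$, which proves the first assertion. Each group $H$ is generated by reflections and fixes $F$. In the first four rows, $F$ is the sum of one basic invariant and a polynomial in the other two. That invariant is $y^3$, $y^3+z^3$, $z^4$ and $z^5$, respectively. So $V/H\cong\BA^2$.

For $H=\langle s\rangle$ we have $u_4=u_4'$. In the coordinates $v=y+z$ and $w=yz$, the quotient is
\[
x^2+(u_2-3v)w+v^3+u_4v+u_6=0.
\]
Dividing the cubic in $v$ by $v'=u_2-3v$, we bring this to the form $x^2+v'w'+\kappa=0$, where $27\kappa=u_2^3+9u_2u_4+27u_6$. For $\tE_7$ the quotient is $x^2+yw+\kappa=0$, where $w=z^3+y^2+u_6y+u_{12}$ and $\kappa=u_{18}$. In both cases
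\begin{equation}\label{kappa}
\dim Q^H=0\ \mbox{ if }\kappa=0,\qquad\dim Q^H=1\ \mbox{ if }\kappa\ne0.
\end{equation}

For $\tE_6$ and $\tau=\diag(1,1,-1)$, put $w=z^2+\frac12(u_2y+u_6)$. Then $V/\langle\tau\rangle$ is
\begin{equation}\label{tau}
x^2+w^2+P(y)=0,\qquad P(y)=y^3+u_8y+u_{12}-\tfrac14(u_2y+u_6)^2.
\end{equation}
By the computation in Lemma 10, its class group is finite exactly when $P$ has a single root.
\QED

\begin{lem}
Assertion {\rm(5)} of Theorem {\rm B} holds.
\end{lem}

\Proof
The conditions are sufficient by Lemma 13. Conversely, assume that $Q^{\hG}=0$ and $\iota\notin\hG$. We use the fact that a rational representation of a group of prime order $l$ without nonzero invariants has dimension divisible by $l-1$.

\case{Case $\tD_4$.} We may assume that $\hG$ contains no reflection of order $3$, since these generate the conjugates of the first group of Table 3. The order of $\hG\cap\Gm$ is odd and divides $2$, $4$ or $6$. So it is $1$ or $3$.

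Suppose it is $1$. Then $\hG$ is the graph of a character of a subgroup of $\Sigma$, and this character is nontrivial by Lemma 12(2). A subgroup of order $3$ would give a reflection of order $3$. So $\hG$ is conjugate to $\langle s\rangle$ or equals $\langle s,\theta\rangle$, and Lemma 13 applies.

Suppose it is $3$. Then $F=f+u_6$ with $u_6\ne0$, and $L=\mu_3\times\langle\iota\rangle\times\Sigma$, where $\mu_3\subset\Gm$. So $\hG=\mu_3\times G'$, where $G'\subset\langle\iota\rangle\times\Sigma$ contains neither $\iota$ nor $\theta$. Up to conjugacy, $G'$ lies in $\langle s\rangle$ or in $\langle\iota s\rangle$. As $V$ is smooth, $\dim Q=4$. By (\ref{kappa}) we have $\dim Q^s=1$, and hence $\dim Q^{\iota s}=3$. Both numbers are odd, so $\mu_3$ has nonzero invariants in both spaces. This contradicts $Q^{\hG}=0$.

\smallskip
In the types $\tE$, the projection $N\to\Gm$ maps $\hG$ isomorphically onto a cyclic group. Let $m$ be its order. It divides $i$ whenever $u_i\ne0$, and $m>1$ by Lemma 12(1). For $\tE_7$ and $\tE_8$ it is odd.

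\case{Case $3\mid m$.} For $\tE_6$ and $\tE_8$ the group contains $\diag(1,\epsilon_3,1)$. For $\tE_7$ it contains $H=\langle\diag(1,1,\epsilon_3)\rangle$. If $u_{18}\ne0$, then $Q^H$ is a line by (\ref{kappa}), and the group $\hG$ of odd order acts trivially on it. Hence $u_{18}=0$.

\case{Case $\gcd(m,6)=1$.} For $\tE_8$ with $m=5$ the group is in Table 3. The other possibilities are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
type & $m$ & $F-f$ & singularities of $V$ & $\dim Q$\\ \hline
$\tE_6$ & $5$ & $u_5yz$ & $A_1$ & $5$\\
$\tE_7$ & $5$ & $u_{10}z^2$ & $A_2$ & $5$\\
$\tE_7$ & $7$ & $u_{14}z$ & none & $7$\\
$\tE_8$ & $7$ & $u_{14}yz$ & $A_1$ & $7$
\end{tabular}
\end{center}
Indeed, by (\ref{euler}) the monomial $F-f$ vanishes at every singular point, and it follows that only the origin can be singular. The last column comes from Lemma 12(1). It is never divisible by $m-1$, so these cases do not occur.

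\case{Case $m$ even and $3\nmid m$.} The type is $\tE_6$ and $m\in\{2,4,8\}$. Note that $\tau=-1\in\Gm$. If $m=2$, then $\hG$ is $\langle\tau\rangle$ or $\langle\iota\tau\rangle$. Lemma 13 applies to the first group, and Lemma 12(2) excludes the second.

Let $m=4$ or $8$. Then $\tau\in\hG$, and in (\ref{tau}) we have $w=z^2$ and $P=y^3+u_8y+u_{12}\ne y^3$. Up to signs, the coordinates $x\pm\epsilon_4w$ and $y$ make $V/\langle\tau\rangle$ a model of type $\tA_2$ with weights $(3,3,2)$, on which $\hG$ acts by monomial matrices. A $2$-group cannot be transitive on three simple roots, nor on two roots of different multiplicities. So by Lemma 10, some element of $\hG$ fixes $y$ and acts non-diagonally on this model. It has the form $\diag(\alpha,1,\gamma)$ with $\alpha^2=1$ and $\gamma^2=-\alpha$. If $\alpha=-1$, it is $\iota$ or $\iota\tau$, and then $\iota\in\hG$. Hence $\alpha=1$, and $\hG$ contains $\diag(1,1,\epsilon_4)$.
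\QED

\head{Proof of Theorems A and B.} Theorem A(1) follows from Lemmas 1, 2, 6 and 8, and Theorem A(2) from Lemmas 1, 7 and 8. In Theorem A(3), an element of $N$ clearly induces an isomorphism of triples, and the converse is Lemma 9. Theorem B is the combination of Lemmas 10, 11 and 14 with the observation on cones at the start of this section.
\QED

\head{Proof of Theorem C.} The group $\GL_2(k)$ acts faithfully on $\BP^2$ preserving a line. The group $k^*\times\PGL_2(k)$ acts faithfully on the quadric cone preserving a smooth hyperplane section. So all their finite subgroups occur.

Conversely, take a datum. Suppose first that $N$ is $\GL_2$ or $\Gm\times{\rm SO}_3$, and that $C$ consists of scalars. In type $\tA_0$ the order $r$ is odd, $X=\BP(1,1,r)$, and $G\subset\GL_2/C\cong\GL_2$. In type $\tA_1$ we have $G\subset N/C\cong k^*\times\PGL_2(k)$. Here $X=\BP(1,1,2r)$ if the model is a cone. If it is not, then $r\le2$, and we get the other two exceptional pairs. If $N$ is one of these two groups and $C$ is not scalar, the centralizer of $C$ normalizes a maximal torus. It is then monomial in suitable coordinates.

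So we may assume that $\hG$ is monomial. Its diagonal elements $\diag(\alpha,\beta,\gamma)$ lie in a two-dimensional torus $T$. In type $\tA_0$ this is the full diagonal torus, and in the other types it is given by
\[
\tA:\ \alpha\beta=\gamma^n,\qquad\tD_4:\ \alpha^4=\beta^3\gamma^3,\qquad\tD_n\ (5\le n\le\infty):\ \alpha^2=\beta^2\gamma,\qquad\tE:\ \alpha^2=\beta^3.
\]
Its other elements, if any, lie in $Ts_0$, where $s_0$ transposes two variables and acts on the character lattice of $T$ as a reflection. The image of $\hG\cap T$ in $G$ is abelian, is generated by two elements, and has index at most two.

If the index is one, $G$ embeds in $\GL_2(k)$. Otherwise $C\subset T$, the element $s_0$ centralizes $C$, and $G\subset(T/C)\rtimes\langle s_0\rangle$. A reflection of $\Z^2$ is conjugate to the transposition or to $\diag(1,-1)$. Accordingly, this group is the normalizer of a maximal torus in $\GL_2(k)$ or in $k^*\times\PGL_2(k)$.
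\QED

\head{Proof of Theorem D.} Take an equivariant log resolution $\widetilde X$ of an equivariant normal projective completion of $S$, which is an isomorphism over $S_\reg$. Put $\Delta=\widetilde X\setminus S_\reg$. Run the $G$-equivariant minimal model program for $K_{\widetilde X}+\Delta$. By abundance it gives a birational morphism $\phi:\widetilde X\to X$ onto a $G$-Mori fibre space. The pair $(X,D)$ with $D=\phi_*\Delta$ is log canonical. Since $S$ is affine, $\Delta$ supports a big divisor, so $D\ne0$.

Suppose the base is a curve. A general fibre $\ell\cong\BP^1$ on $\widetilde X$ satisfies $\Delta\cdot\ell\le1$. As $S$ contains no complete curve, $\ell$ meets the part of $\Delta$ at infinity. So the exceptional curves over $S$ lie in fibres, and we obtain an equivariant $\BA^1$-fibration of $S$.

Suppose the base is a point. Then $(X,D,G)$ satisfies (H$^*$), so $U=X\setminus D$ is $V/C$ for a datum. The map $\phi^{-1}$ embeds the complement of a finite subset of $U$ into $S$. Since $U$ is normal and $S$ is affine, it extends to an equivariant morphism $U\to S$. This morphism is birational and quasi-finite. By Zariski's main theorem it is an open immersion.
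\QED

The second alternative in Theorem D is needed even when $S$ is smooth and $|G|=2$. Let $S=\{xy=p(z)\}$, where $p$ is square-free of degree at least $3$, and let $G$ exchange $x$ and $y$. The fixed curve $x^2=p(z)$ has positive genus, so it is horizontal for any $\BA^1$-fibration. If the fibration were equivariant, $G$ would act trivially on the base and fix one point on a general fibre. The fixed curve would then be birational to the base, which is rational.

\end{document}
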